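\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\es}{\varnothing}
\newcommand{\cv}{\sqsubseteq}
\newcommand{\ncv}{\not\sqsubseteq}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{Groups and regular semigroups of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup is called \emph{representable} if it embeds into the semigroup of linear order types under the lexicographic product. Ervin proved that no nontrivial finite cyclic group is representable, and left open the problem of which semigroups are. We show that no nontrivial group is representable, and we solve the problem for all inverse semigroups: the representable ones are exactly the semilattices with at most one pair of incomparable elements. More generally, every representable regular semigroup consists of idempotents, and we determine the semilattices that occur as its order of principal ideals. The proofs adapt a method from the study of epimorphisms between Aronszajn lines, and include a short proof of Ervin's cube theorem.
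\end{abstract}

\maketitle

\section{Introduction}

The \emph{lexicographic product} $XY$ of two linear orders is obtained by replacing each point of $X$ with a copy of $Y$. A semigroup $S$ is \emph{representable} if there are pairwise non-isomorphic linear orders $X_s$, for $s\in S$, such that $X_sX_t\cong X_{st}$ for all $s,t$. In this work we decide which groups and which inverse semigroups are representable. All results are theorems of $\mathsf{ZFC}$, and there is no restriction on the size of the orders or of the semigroups.

\subsection*{Historical and mathematical context}

For many classes of structures the analogous problem has a very permissive answer. For instance, Ketonen~\cite{Ketonen} represented every countable commutative semigroup by countable Boolean algebras under the direct product. Linear orders behave differently. In 1958 Sierpi\'nski~\cite{Sierpinski} asked for an order isomorphic to its cube but not to its square, that is, for a representation of $\Z/2\Z$. It took almost sixty years to show that there is none.

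\begin{theorem}[Ervin~\cite{ErvinCube}]\label{thm:cube}
If $X^n\cong X$ for some $n>1$, then $X^2\cong X$.
\end{theorem}

So a representable group is torsion-free. To exclude all groups it would suffice to know that two orders which divide each other on both sides are isomorphic. However, Ervin~\cite{ErvinDiv} showed that this is false, answering another question of Sierpi\'nski. In the same paper he records the following as wide open.

\begin{question}\label{q:all}
Which semigroups are representable?
\end{question}

The first case not covered by Theorem~\ref{thm:cube} is that of $\Z$.

\begin{question}\label{q:group}
Is any nontrivial group representable?
\end{question}

For the sum of orders the answer is negative by a classical theorem of Lindenbaum. See~\cite{DES} for the same question about generalized sums.

The usual next classes after groups are the following. An element $x$ of a semigroup is \emph{regular} if $x=xyx$ for some $y$. A semigroup is \emph{regular} if all its elements are, and \emph{inverse} if in addition its idempotents commute. A \emph{band} is a semigroup of idempotents, and a \emph{semilattice} is a commutative band. As observed in~\cite[\#1]{ErvinNotes}, the orders $1+\Q+1$, $1+\Q$, $\Q+1$ and $\Q$ represent a semilattice that is not a chain.

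\begin{question}\label{q:inverse}
Which inverse semigroups are representable?
\end{question}

\subsection*{Main results}

We first answer Question~\ref{q:group}.

\begin{theorem}\label{thm:group}
No nontrivial group is representable.
\end{theorem}

The proof does not use Theorem~\ref{thm:cube}, and contains it as the case of a finite cyclic group. Next we answer Question~\ref{q:inverse}.

\begin{theorem}\label{thm:inverse}
An inverse semigroup is representable if and only if it is a semilattice with at most one pair of incomparable elements.
\end{theorem}

In a band write $e\preceq f$ if $fef=f$. It is standard (see~\cite[Chapter~4]{Howie}) that this is a preorder, and that the associated equivalence is a congruence whose classes are rectangular bands. The quotient, called the \emph{structure semilattice}, has the product as its join. It is the reverse of the inclusion order on principal ideals.

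\begin{definition}
A semilattice is a \emph{forked chain} if it can be partitioned into possibly empty chains $C_0,C_l,C_r,C_1$ such that $C_0$ lies below the other three, $C_1$ lies above the other three, and no element of $C_l$ is comparable with an element of $C_r$.
\end{definition}

\begin{theorem}\label{thm:regular}
Every representable regular semigroup is a band. A semilattice is the structure semilattice of a representable band if and only if it is a forked chain.
\end{theorem}

We also show that a simple regular semigroup is representable exactly when it is a rectangular band. Question~\ref{q:all} remains open for arbitrary semigroups, and we do not characterize the representable bands themselves.

The method comes from the work of Polymeris and Mart\'inez-Ranero~\cite{PM} on Aronszajn lines. They close off under an epimorphism to find the levels of a decomposition that it respects, and then examine the endpoints of the complementary intervals. Stationary sets of endpoints are obstructions, as in Baumgartner's earlier work on isomorphisms~\cite{Baumgartner}. A right factor without endpoints erases them. When there are none, they obtain under $\mathsf{MA}_{\aleph_1}$ the absorption law $AC\cong C$ for a dense enough Countryman line $C$ and its nonempty suborders $A$.

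We apply this analysis to the epimorphism $A\cong AB\to A$ of an arbitrary order that absorbs a right factor. Its complementary intervals have countable cofinality and coinitiality, and only those endpoints that $B$ has. Lindenbaum's theorem then gives an absorption law with no need for a forcing axiom. Stationary sets of endpoints, and the fact that products erase them, produce the two branches in Theorem~\ref{thm:regular}.

\subsection*{Organization}

Section~\ref{sec:tiles} collects consequences of Lindenbaum's theorem. In Section~\ref{sec:absorb} we prove the absorption law and Theorem~\ref{thm:group}. Section~\ref{sec:regular} contains the restrictions on regular semigroups. In Section~\ref{sec:chains} we construct families of idempotents, which are used in Section~\ref{sec:inverse} to prove Theorem~\ref{thm:inverse} and in Section~\ref{sec:fork} to finish the proof of Theorem~\ref{thm:regular}.

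\subsection*{Notation and prerequisites}

We refer to~\cite{Rosenstein} for linear orders and to~\cite{Jech} for stationary sets. We often identify an order with its type. The sets $\{x\}\times Y$ are the \emph{blocks} of $XY$. An \emph{epimorphism} is a nondecreasing surjection, and a \emph{jump} is a pair of consecutive points. The \emph{left character} of a point is the cofinality of the set of points below it. An order has \emph{countable ends} if it has a countable subset that is cofinal and coinitial. The reverse of $X$ is $X^*$. Since $(XY)^*=X^*Y^*$, every statement below has a mirror image.

Let $\ep(X)\subseteq\{l,r\}$ contain $l$ if $X$ has a minimum and $r$ if $X$ has a maximum. Thus $\ep(XY)=\ep(X)\cap\ep(Y)$. We write $X\cv Y$ if $X$ is isomorphic to a convex subset of $Y$. We say that $Y$ \emph{begins} (\emph{ends}) \emph{with} $X$ if this subset can be taken to be an initial (final) segment. For $\sigma\subseteq\{l,r\}$, we write $X\cv_\sigma Y$ if $X\cv Y$, $Y$ begins with $X$ in case $l\in\sigma$, and $Y$ ends with $X$ in case $r\in\sigma$. These relations are transitive. We use the following facts about nonempty orders without mention:
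\[
X\cv X'\ \Rightarrow\ XY\cv X'Y,\qquad
\sigma\subseteq\ep(X)\ \Rightarrow\ Y\cv_\sigma XY,\qquad
\Big(\sum_i X_i\Big)Y\cong\sum_i X_iY.
\]

\section{Convex copies and tiles}\label{sec:tiles}

In this section we show that an order which has convex copies of $R$ at both ends, and is itself convex in $R$, is determined by very little information. For the following see~\cite[Chapter~1]{Rosenstein} or~\cite[Section~2]{ErvinCube}.

\begin{theorem}[Lindenbaum]
If $Y$ begins with $X$ and $X$ ends with $Y$, then $X\cong Y$. In particular, $X\cong P+X+Q$ implies $X\cong P+X\cong X+Q$.
\end{theorem}

\begin{definition}
Let $R$ be nonempty and $\sigma\subseteq\{l,r\}$. An \emph{$(R,\sigma)$-tile} is a nonempty order $T\cv R$ that satisfies the following two conditions and their mirror images.
\begin{itemize}
\item If $r\in\sigma$, then $T$ ends with $R$.
\item If $r\notin\sigma$, then $T$ has cofinality $\omega$, and for every $t\in T$ there is $t'>t$ such that $R\cv(t,t')$.
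\end{itemize}
\end{definition}

The case $\sigma=\{l,r\}$ of the next lemma is a familiar use of Lindenbaum's theorem. It is the reason why Theorem~\ref{thm:cube} is easy for orders with both endpoints~\cite[Section~2]{ErvinCube}. See also~\cite[\#4]{ErvinNotes} for Lindenbaum's theorem in the study of left absorption.

\begin{lemma}\label{lem:tile}
Any two $(R,\sigma)$-tiles are isomorphic.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be $(R,\sigma)$-tiles. Suppose first that $\sigma=\{l,r\}$, and write $R\cong P+T+Q$ and $T\cong U+R$. Then $R\cong P+U+R+Q$, so $R\cong P+U+R\cong P+T$. Thus $R$ ends with $T$ and $T$ begins with $R$. Hence $T\cong R$, and likewise $T'\cong R$.

Suppose that $\sigma=\es$. Choosing a cofinal and coinitial sequence of convex copies of $R$, write $T\cong\sum_{n\in\Z}(R+M_n)$ and $T'\cong\sum_{n\in\Z}(R+M'_n)$, where $M_n$ and $M_n'$ may be empty. The orders $R+M_n+R$ and $R+M_n'+R$ are $(R,\{l,r\})$-tiles, so they are isomorphic to $R$. Therefore
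\[
T\cong\sum_{n\in\Z}(R+M'_n+R+M_n)\cong\sum_{n\in\Z}\big(M_n'+(R+M_n+R)\big)\cong\sum_{n\in\Z}(M'_n+R)\cong T'.
\]

Suppose that $\sigma=\{l\}$. Since $T\cv R$ and $T$ has a bounded convex copy of $R$, we have $R\cong P+R+Q$ with $Q\ne\es$, and so $R\cong R+Q$. Hence $T$ and $T'$ have \emph{proper} initial segments isomorphic to $R$. We can then write them as above, with $\omega$ in place of $\Z$, and
\[
T\cong R+\sum_{n<\omega}\big(M'_n+(R+M_n+R)\big)\cong R+\sum_{n<\omega}(M_n'+R)\cong T'.
\]
The case $\sigma=\{r\}$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:tileprod}
Let $T$ be an $(R,\sigma)$-tile and let $M$ be nonempty with countable ends. If $MT\cv R$, then $MT$ is an $(R,\sigma\cap\ep(M))$-tile.
\end{lemma}
\begin{proof}
If $M$ has a maximum, then $MT$ ends with $T$ and inherits its condition on the right. If not, then $MT$ has cofinality $\omega$, and above each point it has a bounded block, which contains a convex copy of $R$. The left side is symmetric.
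\end{proof}

\section{An absorption law}\label{sec:absorb}

In this section we decompose an order along an epimorphism onto itself, and deduce Theorem~\ref{thm:group}.

Let $h:A\to A$ be an epimorphism. Call an initial segment $I$ of $A$ \emph{closed} if $h^{-1}(I)=I$. Say that two points are equivalent if they belong to the same closed segments. The equivalence classes are convex, and we call them the \emph{complementary intervals} of $h$. The next proof is the closing-off argument of~\cite[Section~5]{PM}, carried out inside one such interval.

\begin{lemma}\label{lem:decomp}
If $J$ is a complementary interval of $h$, then $h^{-1}(J)=J$ and $J$ has countable ends.
\end{lemma}
\begin{proof}
Every $a$ is equivalent to $h(a)$, so $h^{-1}(J)=J$. In particular $h$ maps $J$ onto $J$. Suppose that $J$ has no maximum. Then we can choose $a_0<a_1<\cdots$ in $J$ such that $h(a_n)\le a_{n+1}$ and $h(a_{n+1})>a_n$ for all $n$. Let $I=\bigcup_n(-\infty,a_n]$. If $x\le a_n$ then $h(x)\le a_{n+1}$, and if $h(x)\le a_n$ then $x<a_{n+1}$. So $I$ is closed. As it meets $J$, it contains $J$, and the $a_n$ are cofinal in $J$. Coinitiality is symmetric.
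\end{proof}

\begin{theorem}\label{thm:absorb}
Let $A,B,R$ be nonempty, with $A\cong AB$, and let $\sigma=\ep(B)$. For $i=0,1$ let $\langle Z^i_a:a\in A\rangle$ be orders such that $R\cv_\sigma Z^i_a$ for all $a$, and $\sum_{a\in A}Z^i_a\cv R$. Then $\sum_{a\in A}Z^0_a\cong\sum_{a\in A}Z^1_a$.
\end{theorem}
\begin{proof}
Let $h:A\to A$ be an isomorphism $A\to AB$ followed by the projection to $A$. Fix a complementary interval $J$ of $h$. Then $J=h^{-1}(J)\cong JB$, and therefore $\ep(J)\subseteq\sigma$.

We check that $T^i=\sum_{a\in J}Z^i_a$ is an $(R,\ep(J))$-tile. Clearly $T^i\cv R$. If $J$ has a maximum, then $r\in\sigma$, so the last summand ends with $R$. Otherwise $J$ has cofinality $\omega$ by Lemma~\ref{lem:decomp}, and every summand contains a convex copy of $R$. The left side is symmetric. By Lemma~\ref{lem:tile}, $T^0\cong T^1$. Now sum these isomorphisms over all $J$.
\end{proof}

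\begin{corollary}\label{cor:absorb}
Let $X\cong XYX$ be nonempty and let $\sigma=\ep(X)$. If $X\cv_\sigma Z_x$ for all $x\in X$, and $\sum_{x\in X}Z_x\cv X$, then $\sum_{x\in X}Z_x\cong X$.
\end{corollary}
\begin{proof}
We have $\sigma\subseteq\ep(Y)$, so $B=YX$ satisfies $\ep(B)=\sigma$ and $X\cv_\sigma B$. Apply Theorem~\ref{thm:absorb} with $A=R=X$, taking the second family to be constantly $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Consider a group of order types with identity $E$. Let $X$ be any member and $Y$ its inverse. If $E$ is empty, so is $X\cong XE$. Otherwise let $\sigma=\ep(E)$. From $E\cong YX$ we get $X\cv E$ and $\sigma\subseteq\ep(X)$. From $X\cong XE$ we then get $E\cv_\sigma X$. Also $EX\cong X\cv E$. Corollary~\ref{cor:absorb}, applied to $E\cong EEE$ and the constant family $X$, gives $EX\cong E$. Hence $X\cong E$.
\end{proof}

\section{Regular semigroups}\label{sec:regular}

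In this section we prove the necessary conditions in Theorem~\ref{thm:regular}. We start by extracting an epimorphism from two factorizations of the same order.

\begin{lemma}\label{lem:compare}
Suppose that $AB\cong CD$ is nonempty and that $D\ncv B$.
\begin{enumerate}[label=(\alph*)]
\item There is an epimorphism $A\to C$ whose fibres all have a minimum if $D$ does.
\item If $D$ has both endpoints and $B$ has no jump, there is an epimorphism $A\to C$ whose fibres have both endpoints.
\item If $D$ and $A$ have both endpoints and $A$ has a jump, there is an epimorphism $AA\to C$ whose fibres have both endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $AB$ with $CD$, and let $B_a$ and $D_c$ be the blocks of the two products. No $B_a$ contains any $D_c$. So each $D_c$ meets at least two of the $B_a$, and each $B_a$ meets either one $D_c$ or two consecutive ones.

(a) Let $h(a)$ be the largest $c$ such that $B_a$ meets $D_c$. This map is nondecreasing. If $a<a'$ and both $B_a$ and $B_{a'}$ meet $D_c$, then $h(a)=c$. So $h$ is onto, and if $\min D_c\in B_a$, then $a=\min h^{-1}(c)$.

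(b) Let $a_c<b_c$ be the indices of the $B$-blocks containing $\min D_c$ and $\max D_c$. The intervals $[a_c,b_c]$ cover $A$, and $b_c\le a_{c'}$ for $c<c'$. If $b_c=a_{c'}$, then $\max D_c$ and $\min D_{c'}$ form a jump inside one $B$-block. So if $B$ has no jump, the intervals $[a_c,b_c]$ are the fibres of an epimorphism.

(c) Keep the notation of (b), and write $A=A_0+A_1$, where $A_0$ has a maximum and $A_1$ a minimum. If $a$ belongs to only one interval $[a_c,b_c]$, send $\{a\}\times A$ to $c$. If $a=b_c=a_{c'}$, send $\{a\}\times A_0$ to $c$ and $\{a\}\times A_1$ to $c'$. Each fibre begins with $A$ or $A_1$, and ends with $A$ or $A_0$.
\end{proof}

\begin{theorem}\label{thm:band}
If $X\cong XYX$ and $X^2\cong X^2WX^2$ for some $Y$ and $W$, then $X^2\cong X$. Hence every representable regular semigroup is a band.
\end{theorem}
\begin{proof}
We may assume that $X\neq\es$. Let $\sigma=\ep(X)$ and $F=YX$. Then $XF\cong X$, $X\cv_\sigma F$ and $\sigma\subseteq\ep(W)$.

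If $\sigma=\{l,r\}$, then $F\cv X$ is an $(X,\sigma)$-tile. So $F\cong X$ and $X^2\cong XF\cong X$. If $X^2\cv X$, apply Corollary~\ref{cor:absorb} to the constant family $X$.

In the remaining case $X^2\ncv X$, and by symmetry we may assume that $r\notin\sigma$. Apply Lemma~\ref{lem:compare}(a) to $XX\cong(X^2W)X^2$, and compose the resulting epimorphism $X\to X^2W$ with the projection to $X^2$. This gives
\[
X\cong\sum_{x\in X}\sum_{y\in X}P_{x,y},
\]
where each $P_{x,y}$ is nonempty and has a minimum if $l\in\sigma$. Fix $x$. We have $X\cv_\sigma P_{x,y}F$ for all $y$, and $\sum_yP_{x,y}F\cv XF\cong X$. By Corollary~\ref{cor:absorb}, $\sum_yP_{x,y}F\cong X$. Summing over $x$ gives $X\cong XF\cong X^2$.
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that $E$, $F$ and $G=EF$ are nonempty idempotents.
\begin{enumerate}[label=(\alph*)]
\item If $G\cv F$ and $\ep(F)\subseteq\ep(E)$, then $FEF\cong F$.
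\item If $\ep(E)\not\subseteq\ep(F)$, then $G\cv F$.
\item If $G\ncv F$, $\ep(E)=\ep(F)$, and either $F$ has no jump or $E$ has one, then $EFE\cong E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $F\cv_{\ep(F)}G$, and so $FG\cv GG\cong G\cv F$. By Corollary~\ref{cor:absorb}, $FG\cong F$.

(b) Say that $E$ has a maximum and $F$ does not. Then $G$ ends with $F$. Since $G\cong GG$ has no maximum, each of its nonempty final segments contains a convex copy of $G$.

(c) Let $\sigma=\ep(E)=\ep(G)$. Apply Lemma~\ref{lem:compare}, or its mirror image, to $EF\cong(GG)G$. As $EE\cong E$, we obtain in every case
\[
E\cong\sum_{g\in G}\sum_{g'\in G}P_{g,g'},
\]
with each $P_{g,g'}$ nonempty and $\sigma\subseteq\ep(P_{g,g'})$. Let $T_g=\sum_{g'}P_{g,g'}E$. Then $T_g\cv EE\cong E$ and $E\cv_\sigma P_{g,g'}E$. By Theorem~\ref{thm:absorb}, with $A=B=G$ and $R=E$, all the $T_g$ are isomorphic to a single order $T$. Hence $E\cong EE\cong GT$, and $GE\cong GGT\cong GT\cong E$.
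\end{proof}

\begin{theorem}\label{thm:fork}
Let $E$ and $F$ belong to a band of order types. If $\ep(F)\subsetneq\ep(E)$, then $E\preceq F$. If $\ep(E)=\ep(F)$, then $E\preceq F$ or $F\preceq E$. Consequently, the structure semilattice is a forked chain.
\end{theorem}
\begin{proof}
The empty order is $\preceq$-above everything, so assume that $E$ and $F$ are nonempty. The first claim follows from (b) and (a) of Lemma~\ref{lem:pair}. For the second, exchange $E$ and $F$ if $F$ has a jump and $E$ does not. Then (a) or (c) applies.

Finally, $E\preceq F$ implies $\ep(F)\subseteq\ep(E)$. So $\ep$ is constant on each class, and the classes with values $\{l,r\}$, $\{l\}$, $\{r\}$ and $\es$ form the chains $C_0$, $C_l$, $C_r$ and $C_1$.
\end{proof}

\section{Chains of idempotents}\label{sec:chains}

In this section we build the orders needed for the converse statements. Some of them are solutions of recursive equations, obtained in the following standard way.

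Suppose that for each $s$ in some set, $\Phi_s$ is an expression formed from fixed orders and variables $X_t$, using finite products and sums over fixed index orders. Put $X_s^0=\es$ and $X_s^{n+1}=\Phi_s(\langle X^n_t\rangle_t)$. Each $\Phi_s$ preserves inclusion of suborders. It also commutes with increasing unions, since each of its points involves only finitely many points of the variables. Thus the orders $X_s=\bigcup_nX^n_s$ satisfy $X_s=\Phi_s(\langle X_t\rangle_t)$. We call $X^n_s$ the $n$th \emph{stage} of this solution.

\begin{lemma}\label{lem:K}
For every set $\mathcal M$ of nonempty orders there is a nonempty idempotent $K$ without endpoints such that $KMK\cong K$ for all $M\in\mathcal M$.
\end{lemma}
\begin{proof}
Add the one-point order to $\mathcal M$, order $\mathcal M$ linearly, and solve
\[
K=\Z\Big(1+\sum_{M\in\mathcal M}KMK\Big).
\]
Then $K$ is a $(K,\es)$-tile, $KM$ has countable ends, and $KMK\cv K$. Apply Lemmas~\ref{lem:tileprod} and~\ref{lem:tile}.
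\end{proof}

To represent a chain we first represent it by sums of colored orders, and then pass to lexicographic products indexed by these. The first step belongs to the additive theory of Lindenbaum, Tarski and Aronszajn, recently revisited by Ervin and Paul~\cite{EP}.

Fix a nonempty chain $C$. Let $V$ be the group of finitely supported functions $C\to\Q$, where a function is positive if its value at the largest point of its support is positive. Let $e_t$ be the unit vector at $t$. The \emph{color} of $v\in V$ is the least $t$ such that $v(t)\notin\Z[1/2]$. If there is no such $t$, then $v$ is \emph{uncolored}. The colors that occur in $[0,e_t]$ are exactly the $u\le t$, the color $u$ occurring at $e_u/3$.

Doubling and translation by $\pm e_t$ preserve colors. Hence $\Gamma_t=[0,e_t)$ satisfies $\Gamma_t+\Gamma_t\cong[0,2e_t)\cong\Gamma_t$ as colored orders. For $s\le t$, the order $\Gamma_t$ begins and ends with $\Gamma_s$. It follows that
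\begin{equation}\label{eq:add}
\Gamma_s+\Gamma_t\cong\Gamma_{\max(s,t)}\quad\text{as colored orders, for all }s,t\in C.
\end{equation}
The same argument gives \eqref{eq:add} for the intervals $(0,e_t]$.

\begin{lemma}\label{lem:closedchain}
There are pairwise non-isomorphic orders $R_t$, for $t\in C$, with both endpoints and such that $R_sR_t\cong R_{\max(s,t)}$.
\end{lemma}
\begin{proof}
Fix distinct regular cardinals $\kappa_u>|V|$, for $u\in C$. Obtain $\Delta_t$ from $\Gamma_t$ by replacing every point of color $u$ with $\kappa_u\Q+1$, for each $u$. Then $\Delta_t$ is dense, with a minimum and no maximum, and $\Delta_s+\Delta_t\cong\Delta_{\max(s,t)}$.

Let $R_t$ consist of the finite unions of intervals $[a,b)$ of $\Delta_t$, where $b=\infty$ is allowed. Put $U<U'$ if the least point of their symmetric difference lies in $U'$. This is a linear order with endpoints $\es$ and $\Delta_t$. Splitting a subset of $\Delta_s+\Delta_t$ into its two parts shows that $R_sR_t\cong R_{\max(s,t)}$.

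Let $U\in R_t$ be nonempty, with last interval $[a,b)$. The sets $U\cap(-\infty,x)$, for $x\in U$, increase strictly with $x$ and are cofinal below $U$. So the left character of $U$ is the cofinality of $(-\infty,b)$ in $\Delta_t$. This is $\kappa_u$ if $b$ is the last point of one of the inserted copies of $\kappa_u\Q+1$, and is at most $|V|$ otherwise. Thus $R_t$ has a point of left character $\kappa_u$ if and only if $u\le t$.
\end{proof}

\begin{lemma}\label{lem:openchain}
Let $K$ be a nonempty idempotent without endpoints. There are pairwise non-isomorphic orders $G_t$, for $t\in C$, such that $|G_t|>|K|$, $G_sG_t\cong G_{\max(s,t)}$ and $KG_t\cong G_tK\cong G_t$.
\end{lemma}
\begin{proof}
Let $\lambda=|V|+|K|$ and fix distinct regular cardinals $\kappa_u>\lambda$. Put $A_v=K$ if $v$ is uncolored, and $A_v=\omega^*+\kappa_u+\kappa_u^*+\omega$ if $v$ has color $u$. Fix a base point in each $A_v$, depending only on the color of $v$. For $I\subseteq V$, let $H(I)$ be the set of $x\in\prod_{v\in I}A_v$ that equal the base point at all but finitely many $v$, ordered by first difference.

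For $I\neq\es$, the functions that differ from the base point at a single coordinate are cofinal in $H(I)$. Each $A_v$ has no maximum and has cofinality at most $\lambda$. Therefore $H(I)$ has cofinality at most $\lambda$, and symmetrically for coinitiality.

Let $H_t=H((0,e_t])$ and $G_t=H([0,e_t])\cong KH_t$. By \eqref{eq:add}, $H_sH_t\cong H_{\max(s,t)}$. Since $e_t$ is uncolored, $H_tK\cong H_t$. The required isomorphisms follow.

Call a cut a \emph{$\kappa$-gap} if its left side has cofinality $\kappa$ and its right side has coinitiality $\kappa$. It remains to show that $G_t$ has a $\kappa_u$-gap if and only if $u\le t$. If $u\le t$ and $v=e_u/3$, then $G_t$ contains a convex copy of $A_vH((v,e_t])$, which has such a gap.

Conversely, let $\kappa=\kappa_u$. Suppose that $\langle x_\alpha:\alpha<\kappa\rangle$ is strictly increasing, $\langle y_\alpha:\alpha<\kappa\rangle$ is strictly decreasing, and they converge to a $\kappa$-gap from its two sides. The first coordinate at which $x_\alpha$ and $y_\alpha$ differ is nondecreasing in $\alpha$. Since $\kappa>|V|$, we may assume that it is a constant $v$. Then all these points agree below $v$, and $x_\alpha(v)<y_\beta(v)$ for all $\alpha,\beta$.

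If $x_\alpha(v)$ were eventually constant, a tail of the $x_\alpha$ would be cofinal in a convex copy of $H((v,e_t])$, whose cofinality is at most $\lambda$. So it is not, and neither is $y_\alpha(v)$. No element of $A_v$ lies between these two sequences, since it would give a point of $G_t$ inside the gap. Thus $A_v$ has a $\kappa_u$-gap. This forces $v$ to have color $u$, and so $u\le t$.
\end{proof}

\section{Inverse semigroups and simple semigroups}\label{sec:inverse}

We now solve the representation problem for two classes of regular semigroups.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
A representable inverse semigroup is a band by Theorem~\ref{thm:band}, and hence a semilattice. Suppose that its elements $E$ and $F$ are incomparable. By Theorem~\ref{thm:fork} we may assume that $\ep(E)=\{l\}$ and $\ep(F)=\{r\}$. Lemma~\ref{lem:pair}(b) gives $E\cv FE\cong EF\cv F$, and symmetrically $F\cv E$.

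If $E'$ is any element with $\ep(E')=\{l\}$, the same argument gives $F\cv E'$ and $E'\cv F$. Then $EE'\cv E'E'\cong E'$, so $E\preceq E'$ by Lemma~\ref{lem:pair}(a). Likewise $E'\preceq E$, and so $E'\cong E$. Similarly $F$ is the only element with value $\{r\}$. Thus there is no other incomparable pair.

For the converse, chains are representable by Lemma~\ref{lem:closedchain}. Consider a semilattice with exactly one incomparable pair $a,b$. Every other element is below both or above both. So the semilattice consists of a chain $P$, followed by $a$ and $b$, their product $ab$, and a chain $P'$.

Apply Lemma~\ref{lem:closedchain} to $P+\{\infty\}$, and let $A=R_\infty$. Put $N_{\{l\}}=\omega$, $N_{\{r\}}=\omega^*$ and $N_\es=\Z$. Below, $\sigma$ and $\tau$ range over these three indices. Solve
\[
W=1+\sum_\sigma WAN_\sigma W+1
\]
and let $R=WA$. Then $R$ has both endpoints and $RN_\sigma R\cv R$. For $p\in P$ we have $RR_p\cong R$, and so $R_p\cv R$.

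Let $L_\sigma=N_\sigma R$. Then $L_\sigma\cv R$, so $L_\sigma$ is an $(R,\sigma)$-tile, and $\ep(L_\sigma)=\sigma$. If $M$ is one of the $R_p$ or $L_\tau$, then $M\cv R$, and hence $ML_\sigma\cv RN_\sigma R\cv R$. By Lemmas~\ref{lem:tileprod} and~\ref{lem:tile},
\[
R_pL_\sigma\cong L_\sigma\cong L_\sigma R_p,\qquad L_\tau L_\sigma\cong L_{\tau\cap\sigma}.
\]
In particular $K=L_\es$ is an idempotent without endpoints that absorbs all these orders on both sides. If $P'\neq\es$, apply Lemma~\ref{lem:openchain} to $K$ and $P'$. The resulting $G_t$ absorb $K$, and therefore all the previous orders, on both sides.

Represent $p\in P$ by $R_p$, the elements $a,b,ab$ by $L_{\{l\}},L_{\{r\}},K$, and $t\in P'$ by $G_t$. Orders not already distinguished by Lemmas~\ref{lem:closedchain} and~\ref{lem:openchain} differ in their endpoints or in their size.
\end{proof}

\begin{theorem}
A simple regular semigroup is representable if and only if it is a rectangular band.
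\end{theorem}
\begin{proof}
A simple band is rectangular, so Theorem~\ref{thm:band} gives one direction. Conversely, consider $I\times J$ with the product $(i,j)(i',j')=(i,j')$. Fix distinct infinite regular cardinals $\kappa_i$ and $\mu_j$, and let $B_j=\omega^*+\mu_j+1$. By Lemma~\ref{lem:K}, choose $K$ with $KB_j\kappa_iK\cong K$ for all $i,j$. The orders $X_{i,j}=\kappa_iKB_j$ multiply as required. The cofinality of $X_{i,j}$ is $\kappa_i$. As $B_j$ has no minimum, the largest left character of a point of $X_{i,j}$ is $\mu_j$. So these orders are pairwise non-isomorphic.
\end{proof}

\section{Stationary sets and forked chains}\label{sec:fork}

In this section we show that every forked chain is the structure semilattice of a representable band. This completes the proof of Theorem~\ref{thm:regular}.

Fix a forked chain with parts $C_0,C_l,C_r,C_1$. By Lemma~\ref{lem:closedchain} we may assume that $C_l$ and $C_r$ are nonempty. Then $C_1$ has a least element $m$, which is the join of any element of $C_l$ with any element of $C_r$.

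Let $\Sigma=C_0\cup C_l\cup C_r$. For $s\in C_0$, let $X_s$ be the order $R_s$ of Lemma~\ref{lem:closedchain}. Take a regular uncountable $\kappa$ larger than $|\Sigma|$ and than the size of each of these orders. Fix pairwise disjoint stationary sets $S_s\subseteq\kappa$ of limit ordinals, for $s\in C_l\cup C_r$. Obtain $T_s$ from $\kappa$ by replacing each $\alpha\notin S_s$ with $\omega^*$.

For a finite word $w$ over $\Sigma$, let $X_w$ be the product of the orders indexed by its letters, the empty product being $1$. For $s\in C_l$, call $w$ \emph{$s$-admissible} if every occurrence in $w$ of a letter $t\in C_l$ with $t>s$ is followed, somewhere later in $w$, by a letter of $C_r$. For $s\in C_r$ exchange $l$ and $r$ in this definition. Order the words linearly, and solve simultaneously
\begin{align*}
X_s&=\omega\Big(1+\sum_{w\ s\text{-admissible}}X_wX_s+T_s\Big)&&(s\in C_l),\\
X_s&=\omega^*\Big(T_s^*+\sum_{w\ s\text{-admissible}}X_wX_s+1\Big)&&(s\in C_r).
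\end{align*}
Thus $\ep(X_s)$ is $\{l\}$ for $s\in C_l$ and $\{r\}$ for $s\in C_r$, and every $X_w$ has countable ends. Let $S$ be the semigroup of order types generated by the $X_s$, for $s\in\Sigma$.

\begin{lemma}\label{lem:Sband}
$S$ is a band, and $X_s\preceq X_t$ whenever $s\le t$ in $\Sigma$.
\end{lemma}
\begin{proof}
Let $s\in C_l$. The empty word is admissible, so $X_s$ is an $(X_s,\{l\})$-tile. If $w$ is $s$-admissible, then $X_wX_s\cv X_s$. By Lemmas~\ref{lem:tileprod} and~\ref{lem:tile}, the type of $X_wX_s$ then depends only on whether $w$ has a letter from $C_r$, and it is $X_s$ if $w$ has none. Together with its mirror image and Lemma~\ref{lem:closedchain}, this proves the second claim.

Now let $w$ be a nonempty word. If all its letters are in $C_0$, then $X_w$ is idempotent. Otherwise we may assume that its last letter outside $C_0$ is in $C_l$. Let $w'$ be the longest final part of $w$ with no letter from $C_r$, and let $s$ be the largest letter of $w'$. Write $w=usv$, where the displayed $s$ lies in $w'$. Both $u$ and $wu$ are $s$-admissible, and one has a letter from $C_r$ if and only if the other does. So $X_{wu}X_s\cong X_uX_s$. Multiplying on the right by $X_v$ gives $X_wX_w\cong X_w$.
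\end{proof}

To separate the generators we use a version of the endpoint invariant of~\cite{PM}. For a strictly increasing sequence $x=\langle x_\alpha:\alpha<\kappa\rangle$ in an order $X$, let $\LL(x)$ be the set of limit $\delta<\kappa$ such that $\{x_\alpha:\alpha<\delta\}$ has a least upper bound in $X$. Passing to a subsequence of length $\kappa$ changes $\LL(x)$ only on a non-stationary set. Moreover $\LL(x)$ may be computed in any convex set containing $x$.

In a product $Y_1\cdots Y_n$, any such $x$ has a subsequence that, for some $k$, is constant in the coordinates before $k$ and strictly increasing in coordinate $k$. For this subsequence, $\LL$ equals the set computed from its $k$th coordinates if $Y_{k+1},\dots,Y_n$ all have a minimum, and is empty otherwise.

\begin{lemma}\label{lem:stat}
Let $s\in C_l\cup C_r$ and $t\in C_l$. If $\LL(x)\cap S_t$ is stationary for some $x$ in $X_s$, then $s\in C_l$ and $t\le s$.
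\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that $x$ lies in a single stage $X^n_s$. We argue by induction on $n$, for all $s$ at once, always computing $\LL$ in the full orders. There are fewer than $\kappa$ words, so we may also assume that $x$ lies in one summand of one block of the equation for $X_s$.

This summand is not $1$ or $T_s^*$, as these contain no uncountable increasing sequence. If it is $T_s$, then $s\in C_l$ and $x$ is cofinal in $T_s$. In that case $\LL(x)$ agrees with $S_s$ on a club, so $t=s$.

Otherwise the summand is $X_{ws}$ with $w$ an $s$-admissible word. Thin out $x$ as above, and let $u$ be the letter of $ws$ at the coordinate that increases. By the choice of $\kappa$, $u\notin C_0$. Since $\LL(x)\ne\es$, no later letter of $ws$ is in $C_r$, and $\LL(x)$ is the set computed from that coordinate. These coordinates lie in $X_u^{n-1}$, so by induction $u\in C_l$ and $t\le u$. It follows that the last letter $s$ is in $C_l$, and admissibility gives $u\le s$.
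\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Necessity was proved in Theorems~\ref{thm:band} and~\ref{thm:fork}. For sufficiency, we first show that the structure semilattice of $S$ is $\Sigma\cup\{m\}$.

Let $s<t$ in $C_l$. The order $X_sX_tX_s$ contains a convex copy of $T_tX_s$, and $X_s$ has a minimum. So it contains a sequence $x$ such that $\LL(x)$ agrees with $S_t$ on a club. By Lemma~\ref{lem:stat}, $X_sX_tX_s\not\cong X_s$. Thus $X_s$ and $X_t$ lie in different classes. The same holds in $C_r$ by symmetry, and in $C_0$ by Lemma~\ref{lem:closedchain}. Generators from different parts have different values of $\ep$. With Lemma~\ref{lem:Sband}, this shows that the classes of the generators are ordered like $\Sigma$.

Any other class is the join of the classes of some $X_s$ and $X_t$, with $s\in C_l$ and $t\in C_r$. Such a join has no endpoints, so by Theorem~\ref{thm:fork} it is above every generator. Hence all these joins coincide, and they give the element $m$.

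It remains to add the chain $C_1\setminus\{m\}$, if it is nonempty. By Lemma~\ref{lem:K}, choose $K$ with $KMK\cong K$ for all $M\in S\cup\{1\}$. Apply Lemma~\ref{lem:openchain} to $K$ and this chain. For $M,M',N,N'\in S\cup\{1\}$ we have
\[
(MG_sM')(NG_tN')\cong MG_{\max(s,t)}N'.
\]
So $S$ together with all the types $MG_tM'$ is a band, in which $MG_tM'$ is in the class of $G_t$. The classes of the $G_t$ are distinct and ordered like their indices. They lie strictly above every $M\in S$, because $G_tMG_t\cong G_t$ while $|MG_tM|>|K|\ge|M|$. This band has the required structure semilattice.
\end{proof}

\section{Concluding remarks and questions}

Theorem~\ref{thm:regular} reduces the regular case of Question~\ref{q:all} to bands, and identifies their possible structure semilattices. It does not describe how the rectangular classes can act on one another. Which bands are representable? Is this decidable for finite bands?

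The restrictions we found hold for orders of every size, while our constructions use uncountable cofinalities. Which of the semilattices in Theorem~\ref{thm:inverse} can be represented by countable orders, or by Aronszajn lines?

Finally, the example of~\cite{ErvinDiv} shows that, without regularity, two distinct types can divide each other on both sides. Any general answer to Question~\ref{q:all} must account for such pairs. Which groups occur as Sch\"utzenberger groups of the corresponding $\mathcal H$-classes?

\end{document}
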